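\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\widehat{\mathcal K}}
\newcommand{\p}{\partial}
\newcommand{\val}{\operatorname{val}}
\begin{document}
\title{On Rational Solutions of Dressing Chains\\ of Arbitrary Order and Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the rational solutions of periodic dressing chains with nonzero shift, for every period $N$ and for differential operators of every order $M$. Each solution is a B\"acklund transform of a seed from one of four explicit families. Three families are built on Bessel, Hermite and Laguerre operators. The fourth has no counterpart among Schr\"odinger operators.

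For $M=2$ and even $N$ the seeds reduce to the first-order polynomial solutions of Aratyn, Gomes, Lobo and Zimerman. For the self-similarity reduction of the $M$-th flow of the $sl(N)$ mKdV hierarchy with $M\ge3$, we find all parameters that admit a rational solution and show that this solution is unique.
\end{abstract}

\section{Introduction and background information}

The dressing chain of Veselov and Shabat \cite{VS},
\begin{equation}\label{vs}
(j_n+j_{n+1})_z=-j_n^2+j_{n+1}^2+\alpha_n,\qquad j_{n+N}=j_n,\qquad \sum_{n=1}^N\alpha_n\ne0,
\end{equation}
describes a Schr\"odinger operator that returns to itself, shifted by a constant, after $N$ Darboux transformations. It is equivalent to the $A^{(1)}_{N-1}$ Painlev\'e system \cite{Adler,NY}, which is Painlev\'e IV for $N=3$ and Painlev\'e V for $N=4$.

The construction makes sense for operators of any order. With $\p=d/dz$, consider
\begin{equation}\label{chain}
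(\p-j_n)L_n=L_{n-1}(\p-j_n),\qquad j_{n+N}=j_n,\qquad L_{n+N}=L_n-1,
\end{equation}
where the $L_n$ are differential operators of order $M$. A solution is \emph{rational} if the $j_n$ and the coefficients of the $L_n$ lie in $\C(z)$. The function $\exp\int j_n$ is an eigenfunction of $L_n$, and its eigenvalue $\lambda_n$ is a parameter of the chain. The choice $L_n=c(\p+j_n)(\p-j_n)+\lambda_n$ gives \eqref{vs} with $\alpha_n=(\lambda_n-\lambda_{n+1})/c$. In general \eqref{chain} is the self-similarity reduction of a combination of flows of the $sl(N)$ mKdV hierarchy, cf.\ \cite{AAGZ,Tsuda}.

The completeness results for \eqref{chain} that we know of concern $M=2$. Kitaev, Law and McLeod \cite{KLM} settled $N=4$, and Matsuda \cite{Mat} settled $N=6$. G\'omez-Ullate, Grandati and Milson \cite{GGM} settled all odd $N$, using Oblomkov's theorem on monodromy-free potentials \cite{Obl}. For even $N$, large families were constructed in \cite{Tsuda,GGLM}. Aratyn, Gomes, Lobo and Zimerman \cite{AGLZ} listed the first-order polynomial solutions for even $N$ and recovered from them all rational solutions for $N=4$. They conjectured that these seeds generate all rational solutions for every even $N$.

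Here we solve the problem for all $M$ and $N$. Theorem \ref{main} states that every rational solution of \eqref{chain} comes from one of the seeds of subsection \ref{s:seeds}. No assumption is made on the parameters, on $\gcd(M,N)$, or on the behaviour at infinity. Beyond order two the answer changes: there are seeds whose $j_n$ have arbitrarily many different polynomial parts, whereas \eqref{vs} allows only two.

The proof is algebraic and borrows several known ideas. The growth estimates use the leading-term method of Dixmier and Joseph \cite{Dix,Jos}. Darboux transforms of Bessel operators of any order were studied by Bakalov, Horozov and Yakimov \cite{BHY}. Horozov and Milanov \cite{HM} used a string equation to show that these transforms exhaust the bispectral operators whose lower coefficients vanish at infinity. Their theorem is the closest precedent of Proposition \ref{fuchs}, which does not assume bispectrality and allows any leading coefficient. The passage to the Fourier variable through an ideal of the Weyl algebra follows Cannings and Holland \cite{CH} and Berest and Wilson \cite{BW}.

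Section \ref{s:prelim} introduces the B\"acklund transformations and the seeds. Section \ref{s:series} studies expansions at the singular points. Section \ref{s:rational} contains the classification. Section \ref{s:special} specializes it to \eqref{vs} and to the higher flows.

\section{Preliminaries. B\"acklund transformations and the seed solutions}\label{s:prelim}

\subsection{Chains as pairs of operators}

Let $\D=\C(z)[\p]$, and let $\K$ be its skew field of fractions. For a solution of \eqref{chain}, the operators $L=L_N$ and $A=(\p-j_1)\cdots(\p-j_N)$ satisfy
\begin{equation}\label{ladder}
[A,L]=A .
\end{equation}
Differential operators $(L,A)$ that obey \eqref{ladder}, with $A$ of positive order, will be called a \emph{pair}. We call $A$ \emph{split} if it is a product of first-order operators. By the Jordan--H\"older theorem, the irreducible factors of an operator are unique up to order and similarity. For monic first-order operators, similarity is conjugation by a rational function. If $AK=KA_0$ with $0\neq K\in\D$, then $A$ and $A_0$ have the same factors in this sense.

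Right multiplication by $L$ is an endomorphism of the module $\D/\D A$. A solution of \eqref{chain} is the same as a pair with $A$ monic, together with a complete flag of submodules stable under this endomorphism. Suppose that a nonzero module has composition factors of rank one. Then any endomorphism acts as a scalar on some rank-one quotient: subtract an eigenvalue and take a simple quotient of the cokernel. Hence stable flags exist whenever $A$ is split, and each stable rank-one quotient belongs to one.

The \emph{B\"acklund transformations} are the rotations $n\to n\pm1$ and the \emph{refactorizations}, which replace one stable flag by another. If $\lambda_n\ne\lambda_{n+1}$, exactly one nontrivial refactorization changes only $j_n$ and $j_{n+1}$. It exchanges $\lambda_n$ with $\lambda_{n+1}$ and is the usual reflection $s_n$.

There are also \emph{trivial transformations}: the gauge transformations $\p\to\p-\gamma(z)$ with $\gamma\in\C(z)$, affine changes of $z$, and the addition of a constant to all $L_n$. Two solutions are \emph{equivalent} if they are related by B\"acklund and trivial transformations.

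\begin{lem}\label{conj}
Let $(L,A)$ and $(L_0,A_0)$ be pairs with $A_0$ monic and split. Suppose that $L=KL_0K^{-1}$ and $A=KA_0K^{-1}$ for some $K\in\K$. Then $A$ is split, and the chains of the two pairs are equivalent.
\end{lem}
\begin{proof}
The endomorphisms of a module of finite rank form a finite-dimensional algebra over $\C$. In such an algebra, relation \eqref{ladder} forces $A_0$ to be nilpotent.

The right ideal $J=\{X\in\D: KX\in\D\}$ is nonzero and stable under left multiplication by $L_0$ and $A_0$. So $A_0$ is nilpotent on $\D/J$, and $KA_0^k\in\D$ for some $k$. Replacing $K$ by $KA_0^k$ changes $L$ by a constant. After a gauge transformation we may therefore assume that $K\in\D$ is monic.

If $K\neq1$, then $A_0$ acts nilpotently on $\D/\D K$, so $\D/(\D K+\D A_0)\neq0$. A stable rank-one quotient of this module gives a common right factor $\p-j$ of $K$ and $A_0$. Refactorize $A_0$ so that $j_N=j$, and rotate. This conjugates $(L_0,A_0)$ by $\p-j$ and lowers the order of $K$. Induction completes the proof.
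\end{proof}

\subsection{The seed solutions}\label{s:seeds}

Each of the following four alphabets contains operators $E$ and $H$ with $[E,H]=E$.
\begin{enumerate}
\item[(I)] \emph{Bessel.} For $g\ge1$ and $\beta_i\in\C$, let
\[
E=z^{-g}\prod_{i=1}^g(z\p-\beta_i),\qquad H=\frac1g z\p .
\]
The only letter is $E$.
\item[(II)] \emph{Hermite.} The letters are $E=\p$ and $H=\p(\p+z)$.
\item[(III)] \emph{Laguerre.} For $\eta\in\C$ and $w=(2\eta-1)/z$, the letters are
\[
E=\tfrac12(\p+w)\p,\qquad H=\tfrac12(\p+z+w)\p,\qquad H+\eta=\tfrac12(\p+w)(\p+z).
\]
\item[(IV)] For an integer $q\ge1$ and $\gamma\in\C\setminus\{0\}$, the letters are
\[
E=\p^{q+1}(\p+z),\qquad H=\frac1q\,\p\,(1+\gamma\p^q)(\p+z).
\]
\end{enumerate}
Let $B$ be any product of letters from one alphabet in which $E$ occurs $\kappa\geq1$ times. Let $m\ge1$, and let $Q$ be any polynomial. A \emph{seed} is a pair
\begin{equation}\label{seed}
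L=\frac{1}{m\kappa}H+Q(B),\qquad A=cB^m,
\end{equation}
where the constant $c$ makes $A$ monic. Since $[B,H]=\kappa B$, relation \eqref{ladder} holds. All letters are split, so each seed gives a rational solution of \eqref{chain}.

\begin{exmp}\label{ex}
In family (IV) take $q=\gamma=m=1$, $Q=0$ and $B=EH$. With $x=\p$ and $y=\p+z$ we obtain a chain with $M=3$ and $N=6$:
\begin{gather*}
(j_1,\dots,j_6)=(0,0,-z,0,-1,-z),\qquad L_6=L_3=L_0-1=x(x+1)y,\\
L_5=L_2=yx(x+1),\qquad L_4=(x+1)yx,\qquad L_1=xy(x+1).
\end{gather*}
The number of different polynomial parts among the $j_n$ is an invariant of equivalence. It is at most two in families (I)--(III), and it is $q+2$ in family (IV) when $B$ contains $H$. Thus family (IV) cannot be omitted, for any $q$.
\end{exmp}

\section{Power series representations}\label{s:series}

\subsection{The times of a pair}

Let $D=d/du$. We use pseudo-differential operators $\sum a_\mu(u)D^\mu$, where $a_\mu\in\C(u)$ and the exponents $\mu$ are bounded above and have a fixed denominator. Conjugation preserves the order and the leading coefficient. A root of an operator is uniquely determined by its leading term, is found recursively, and commutes with the operator \cite{Schur}.

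\begin{lem}\label{times}
Let $A=rD^\nu+\cdots$ with $\nu>0$, and let $[A,L]=A$. Then $L=T+F$, where $T$ is a finite sum of terms $cA^{\mu/\nu}$ with $\mu>1$, each having rational coefficients, and
\begin{equation}\label{ode}
F=fD+\cdots,\qquad \nu rf'-r'f=r .
\end{equation}
If $r$ is a polynomial, then $f$ is a polynomial that vanishes at every root of $r$. Moreover $\deg f=1$ or $\deg r=\nu\deg f$.
\end{lem}
\begin{proof}
For $X=fD^\mu+\cdots$ we have $[A,X]=(\nu rf'-\mu r'f)D^{\nu+\mu-1}+\cdots$. So $[A,X]=A$ requires $\mu\ge1$. If $\mu>1$, then $f=cr^{\mu/\nu}$, and we subtract $cA^{\mu/\nu}$ from $X$. Starting with $X=L$, we reach $\mu=1$ in finitely many steps.

Let $r$ and $f$ have orders $i\ge0$ and $k\le0$ at a point, with $(i,k)\ne(0,0)$. Then $\nu k-i\neq0$, so $\nu rf'-r'f$ has order $i+k-1<i$ there. This contradicts \eqref{ode}. The last assertion follows by comparing degrees in \eqref{ode}.
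\end{proof}

For a pair of differential operators with $A$ of order $\nu$, put $\zeta=A^{1/\nu}$. Then $[\zeta,L]=\zeta/\nu$, and
\begin{equation}\label{T}
L=\sum_{k\ge2}t_k\zeta^k+F,\qquad g:=\gcd\big(\nu,\{k:t_k\ne0\}\big).
\end{equation}
The \emph{times} $t_k$ are invariant under conjugation, and $\zeta^g$ has rational coefficients. For a chain we have $r=1$, and we choose the origin so that $f=z/N$. The coefficient of $\p^{N-1}$ in $[A,F]=A$ then gives
\begin{equation}\label{F}
F=\frac zN\p-\frac z{N^2}\sum_{n=1}^N j_n+\mathrm{const}+O(\p^{-1}).
\end{equation}

\subsection{Growth of the functions $j_n$}

\begin{prop}\label{growth}
After a gauge transformation and a rescaling of $z$, all finite poles of the $j_n$ are simple, and one of the following holds.
\begin{enumerate}
\item[(F)] $\sum j_n=0$, and $j_n=O(1/z)$ at infinity for all $n$.
\item[(G)] $\sum j_n=-bz$ and $t_2\neq0$. At infinity $j_n=c_n+O(1/z)$ for $a$ values of $n$, and $j_n=-z+c+O(1/z)$ for the other $b$ values. Here $a>b\ge1$, and $c$ does not depend on $n$.
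\end{enumerate}
\end{prop}
\begin{proof}
For an integer $k\ne-1$, the substitution
\begin{equation}\label{subst}
z=D^{1/(k+1)},\qquad \p=-(k+1)z^ku
\end{equation}
respects $[\p,z]=1$. It embeds $\D$ into the pseudo-differential operators in $u$. Rational functions are expanded at $z=\infty$ if $k\ge0$, and at $z=0$ if $k\le-2$. Work first in the gauge $j_1=0$.

Suppose that the $j_n$ have maximal degree $k\ge1$ at infinity, or a pole of maximal order $-k\geq2$ at a finite point, which we move to $0$. Under \eqref{subst}, $A$ has order $\nu=Nk/(k+1)$. Its leading coefficient $r$ has degree $N$, and the roots of $r$ are proportional to the coefficients of $z^k$ in the $j_n$. At least two roots are distinct, so Lemma \ref{times} gives $2\le\deg f=(k+1)/k$.

Hence $k=1$ and $\deg f=2$. Thus the finite poles are simple, and in case of growth $r$ has exactly two distinct roots. Let $a$ and $b$ be their multiplicities. By \eqref{ode}, $N/2-a$ is the residue of $1/f$ at a simple pole. So $a\ne b$, and we take $a>b$.

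To see that $t_2\neq0$, keep $k=1$ and enlarge the coefficient field to $\C((u^{-1}))$. Then \eqref{subst} extends to the series $\sum a_i(z)\p^i$ with $\deg a_i+i$ bounded above, among them $\zeta$. The $D$-order of such a series is $\frac12\max(\deg a_i+i)$. The remainder in Lemma \ref{times} has the form $L-\sum_{i>2}t_i'\zeta^i$ and has $D$-order one. It cannot begin with a constant multiple of $\p^i$, $i>2$, so it equals $t_2\zeta^2+F$. Therefore $f=4t_2u^2+\cdots$, and $t_2\ne0$.

Next choose a gauge in which the $b$ functions of the smaller group are bounded, and use \eqref{subst} with $k=0$. Now $\nu=a$ and $\deg r=b<a$. So $\deg f=1$, and these $b$ functions have the same constant term.

Finally, suppose that all $j_n$ are bounded in the gauge $j_1=0$, and take $k=0$. Then $A=r(u)+O(D^{-1})$ and $L=fD^\mu+\cdots$, with $f$ a polynomial. Relation \eqref{ladder} forces $\mu=1$ and $-r'f=r$. So $r$ has a single root, and all $j_n$ are $O(1/z)$.

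Passing to the gauge $\sum j_n=0$ keeps the finite poles simple. In the case of growth, a further gauge transformation proportional to $z$ and a rescaling give (G).
\end{proof}

\subsection{Expansions at a regular singular point}\label{s:local}

Let $(L,A)$ be a pair, let $t$ be a local parameter, and put $\theta=t\,d/dt$. Assume that $A$ has order $\nu$ and at most a regular singularity at $t=0$:
\[
A=t^{-\ell}\big(\chi(\theta)+O(t)\big),\qquad \deg\chi=\nu .
\]
The roots of $\chi$ are the \emph{exponents}. Let $\beta_-$ and $\beta_+$ be their smallest and largest real parts. In this subsection we assume $\ell>0$. For a chain normalized as in Proposition \ref{growth}, $\ell=\nu=N$ at every finite point.

Consider the series $Y=\sum_e t^e\sigma_e(\theta)$, where $e\in\frac1\nu\Z$ is bounded below and $\sigma_e\in\C((\theta^{-1}))$. They are multiplied by the rule $\sigma(\theta)t^e=t^e\sigma(\theta+e)$, and they form a skew field containing $L$, $A$ and $\zeta$. Write $Y_*$ for the lowest term of $Y$ and $\val Y$ for its exponent. The series with all $\sigma_e\in\C(\theta)$ form a skew subfield $\hK$.

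\begin{lem}\label{local}
We have $\zeta^g\in\hK$. There are constants $t_1,c$ and a series $S=1+\sum_{e>0}t^e\sigma_e(\theta)\in\hK$ such that
\[
F-t_1\zeta=S(\theta/\ell+c)S^{-1},\qquad A=SA_*S^{-1}.
\]
If $t_1\neq0$, then $\zeta\in\hK$. For a chain, $t_1=p/N$ at the point $z=p$.
\end{lem}
\begin{proof}
Let $X\in\hK$ satisfy $[\zeta,X]=\zeta/\nu$ and $\val X<0$. Then $[\zeta_*,X_*]=0$. If $X_*=t^e(c_0\theta^k+\cdots)$, the top coefficient of this commutator is a nonzero multiple of $e+k\ell/\nu$. So $e=-k\ell/\nu$ and $k\ge1$. Subtracting a multiple of $\zeta_*^k$ and repeating the argument shows that $X_*=c_1\zeta_*^k$.

We claim that $Y=\zeta^k$ lies in $\hK$. If not, write $Y=Y_0+Y_1$, where $Y_0\in\hK$ and the lowest term $R$ of $Y_1$ is the first term of $Y$ outside $\hK$. Note that $Y_*=X_*/c_1\in\hK$. The relations $[Y,X]=kY/\nu$ and $Y^\nu=A^k$ give
\[
[Y_1,X]-\tfrac k\nu Y_1\in\hK,\qquad (Y_0+Y_1)^\nu-Y_0^\nu\in\hK .
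\]
Taking lowest terms, and using $\val X<0$, we find
\[
[R,Y_*]\in\hK,\qquad \sum_{i=0}^{\nu-1}Y_*^iRY_*^{\nu-1-i}\in\hK .
\]
Together these give $\nu RY_*^{\nu-1}\in\hK$, a contradiction. This proves the claim.

Start with $X=L$, and subtract $c_1\zeta^k$ as long as $\val X<0$. We arrive at $X\in\hK$ with $\val X\ge0$, and every power of $\zeta$ that was subtracted lies in $\hK$. By \eqref{T}, $X-F$ is a polynomial in $\zeta$ without constant term. Its degree is at most one, since otherwise the leading coefficient of $X$ as a series in $\theta$ would have a pole. Thus $X=F-t_1\zeta$, and $\zeta^k\in\hK$ whenever $t_k\ne0$. For a chain, the coefficient $z/N-t_1$ of $\p$ in $X$ must vanish at $p$.

The lowest term of $[\zeta,X]=\zeta/\nu$ shows that the $t^0$ term of $X$ is $\theta/\ell+c$. Since $[\theta,t^e\sigma]=e\,t^e\sigma$, the equation $XS=S(\theta/\ell+c)$ can be solved recursively in $\hK$. Then $S^{-1}AS$ is an eigenvector of $\operatorname{ad}\theta$. It therefore consists of a single term, which is $A_*$.
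\end{proof}

\begin{lem}\label{poles}
Let $Y=\sum t^e\sigma_e\in\hK$ satisfy $AY=YA'$, where $A'=A$ or $A'=A_*$. Then every pole of $\sigma_e$ lies in the strip
\[
\beta_--e\le\operatorname{Re}\theta\le\beta_+-\ell .
\]
\end{lem}
\begin{proof}
Write $A=\sum_{i\ge0}t^{i-\ell}\chi_i(\theta)$ and $A'=\sum_{i\ge0} t^{i-\ell}\tilde\chi_i(\theta)$. The coefficient of $t^{e-\ell}$ in $AY=YA'$ gives
\[
\chi(\theta+e)\sigma_e(\theta)-\chi(\theta)\sigma_e(\theta-\ell)
=\sum_{i\ge1}\big[\tilde\chi_i(\theta)\sigma_{e-i}(\theta+i-\ell)-\chi_i(\theta+e-i)\sigma_{e-i}(\theta)\big].
\]
By induction on $e$, the poles of the right side satisfy $\beta_--e\le\operatorname{Re}\theta\le\beta_+$.

Let $\theta_0$ be a pole of $\sigma_e$ with largest real part. Then $\sigma_e$ is regular at $\theta_0+\ell$. So either $\chi(\theta_0+\ell)=0$ or the right side has a pole at $\theta_0+\ell$. This gives the upper bound. If $\theta_0$ has smallest real part, then either $\chi(\theta_0+e)=0$ or the right side has a pole at $\theta_0$. This gives the lower bound.
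\end{proof}

\section{Construction of rational solutions}\label{s:rational}

\subsection{Summary of the results}

\begin{thm}\label{main}
For every order $M$ and every period $N$, each rational solution of \eqref{chain} is equivalent to the chain of a seed \eqref{seed} from one of the families {\rm(I)--(IV)}. Conversely, every seed gives a rational solution. If $t_2=0$, the seed can be taken in family {\rm(I)}, with $B=E$ and with $g$ given by \eqref{T}.
\end{thm}

The converse was observed in subsection \ref{s:seeds}. By Lemma \ref{conj}, it remains to conjugate $(L,A)$ into a seed inside $\K$, up to trivial transformations.

In case (F) the operator $A$ is Fuchsian, that is, all its singular points on the Riemann sphere are regular. We treat such operators first. In case (G) we then show that $A$ becomes Fuchsian in the Fourier variable.

\subsection{Fuchsian pairs}

\begin{prop}\label{fuchs}
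Let $(L,A)$ be a pair in $\C(u)[D]$ with $A$ Fuchsian of order $\nu$, and put $m=\nu/g$. There is a nonzero $K\in\C(u)[D]$ such that
\[
KLK^{-1}=F_0+Q(B),\qquad KAK^{-1}=B^m,\qquad B=h\,P(F_0).
\]
Here $F_0=KFK^{-1}$ is a first-order differential operator, $P$ and $Q$ are polynomials, and $h\in\C(u)$ satisfies $[h,F_0]=h/m$.
\end{prop}
\begin{proof}
Let $Y=\zeta^k$ with $k$ a positive multiple of $g$. Write $Y=Y_++Y_-$, where $Y_+$ is the differential part. The coefficients of $Y$ are regular outside a finite set that does not depend on $k$. Consider a point of this set, or the point at infinity.

If $\ell\le0$ there, then $\val Y\ge0$. If $\ell>0$, then $Y\in\hK$ by Lemma \ref{local}. By Lemma \ref{poles}, $\sigma_e$ is a polynomial for $e<\beta_--\beta_++\ell$. In both cases $\val Y_-$ has a lower bound independent of $k$.

Thus the differential operators $[A,Y_+]=-[A,Y_-]$ have order at most $\nu-2$ and uniformly bounded poles. They span a finite-dimensional space. In the span of the $\zeta^k$, the condition $[A,Y_+]=0$ therefore defines a subspace of finite codimension.

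The centralizer of $A$ among pseudo-differential operators is contained in $\C((\zeta^{-1}))$ \cite{Schur}. On it the map $X\mapsto[X,L]$ acts by $\zeta^i\mapsto(i/\nu)\zeta^i$. The differential operators of bounded order that commute with $A$ form a finite-dimensional space stable under this map. That space is hence spanned by powers of $\zeta$. So if $[A,Y_+]=0$, then each power of $\zeta$ occurring in $Y$ is a differential operator. We conclude that $\zeta^{gk}$ is a differential operator for all large $k$.

Put $\D_u=\C(u)[D]$. The right module $\sum_{k\ge0}\zeta^{gk}\D_u$ is then a finitely generated submodule of the skew field of fractions, and it contains $1$. It equals $K^{-1}\D_u$ for some $K\in\D_u$. It is stable under left multiplication by $\zeta^g$ and by $L$. Hence $B=K\zeta^gK^{-1}$ and $KLK^{-1}$ are differential operators. By \eqref{T}, so is $F_0=KLK^{-1}-Q(B)$, where $Q(\zeta^g)=\sum t_k\zeta^k$.

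Write $B=\sum b_i(u)F_0^i$. The relation $[B,F_0]=B/m$ gives $[b_i,F_0]=b_i/m$ for all $i$. This is a first-order linear equation, so all $b_i$ are constant multiples of one function $h$.
\end{proof}

In case (F), take $u=z$. Then $F_0=z\p/N+\varphi(z)$, and a gauge transformation removes $\varphi$. The function $h$ is a multiple of $z^{-g}$, so $B$ is a Bessel operator of order $g$. This proves Theorem \ref{main} in case (F), and in particular when $t_2=0$. From now on we assume (G).

\subsection{The finite poles in case (G)}

\begin{lem}\label{parity}
At each finite point $p\ne0$, the exponents of $A$ are integers and form a complete system of residues modulo $N$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] The same is true at $p=0$.
\item[(b)] $N$ is even, and $L$, $A$ and the series $S$ at $p=0$ are invariant under $z\to-z$. No two exponents at $0$ differ by an odd integer. For each exponent $\beta$ at $0$, every class modulo $N$ in $\beta+2\Z$ contains an exponent.
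\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $k$ divides $N$ and that $\zeta_*^k=t^{-k}\rho(\theta)$ with $\rho$ rational. Then $\chi(\theta)=\prod_{0\le i<N/k}\rho(\theta-ik)$. So the multiset of exponents modulo $N$ is invariant under translation by $k$.

For $p\ne0$, Lemma \ref{local} allows $k=1$, and the exponents form a single orbit of this translation. Their sum is $N(N-1)/2$, because $\sum j_n$ is regular. Hence they are integers.

At $p=0$ we have $t_1=0$, and $g\le2$ because $t_2\ne0$. If $g=1$, the same argument gives (a). If $g=2$, the exponents modulo $N$ form two orbits of translation by $2$. If two exponents differ by an odd integer, we again get (a). Assume that no two do.

Suppose that $F$ has a term $z^e\tau(\theta)\ne0$ with $e$ odd, and take the smallest such $e$. By \eqref{F} and $\sum j_n=-bz$, the function $\tau$ vanishes at $\theta=\infty$. The first odd term of $S$ is $z^e\sigma_e$ with $\sigma_e=-N\tau/e$. So $\sigma_e$ has a pole. The coefficient of $z^{e-N}$ in $A=SA_*S^{-1}$ is
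\[
\sigma_e(\theta-N)\chi(\theta)-\chi(\theta+e)\sigma_e(\theta),
\]
and it must be a polynomial. Let $\theta_0$ and $\theta_1$ be the leftmost and rightmost poles of $\sigma_e$ in one class modulo $N$. Then $\theta_0+e$ and $\theta_1+N$ are exponents, and they differ by an odd integer. This is a contradiction.

Hence $F$ is even. Then so are $S$, $A$ and $\zeta^2$, and by \eqref{T} so is $L$.
\end{proof}

In case (a), translate $z$ so that $c=0$ in Proposition \ref{growth}, and put $v=z$. In case (b), conjugate by a power of $z$ so that $0$ is an exponent at the origin, and put $v=z^2/2$. In both cases let
\[
x=d/dv,\qquad W=\C[v][x],\qquad \D_v=\C(v)[x],\qquad \D_x=\C(x)[v].
\]
The rings $\D_v$ and $\D_x$ are localizations of the Weyl algebra $W$ inside $\K$, and $L,A\in\D_v$.

\begin{lem}\label{ideal}
There are a nonzero polynomial $\phi(v)$ and a right $W$-module $I$ such that
\[
\phi W\subset I\subset\phi^{-1}W,\qquad LI\subset I,\qquad AI\subset I .
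\]
\end{lem}
\begin{proof}
Fix a finite point $v=p$. View $\C((v-p))$ as Laurent series in the local parameter $t$ of the $z$-line. These series are even when $p=0$ in case (b), and the integer $k$ below is then taken even.

Let $V_p$ consist of the series $\psi$ for which $\val A^i\psi$ is bounded below as $i\to\infty$. It is stable under $A$. It is stable under $L$ because $A^iL=(L+i)A^i$. If $\val\psi<\beta_-$, then $\val A^i\psi=\val\psi-iN$. So all elements of $V_p$ have valuation at least $\beta_-$.

Now let $k>\beta_+$. By Lemma \ref{poles}, the series $St^k=t^k+\cdots$ is well defined. Since $A^iS=SA_*^i$, the coefficient of $t^{k+e-iN}$ in $A^iSt^k$ is the value at $\theta=k$ of
\[
\sigma_e(\theta-iN)\,\chi(\theta)\chi(\theta-N)\cdots\chi(\theta-(i-1)N).
\]
Suppose that $k+e-iN<\beta_-$. Then the first factor is regular at $\theta=k$, by Lemma \ref{poles}. One of the other factors vanishes there, since by Lemma \ref{parity} some exponent is congruent to $k$ modulo $N$. Thus $\val A^iSt^k\ge\beta_-$ for all $i$. Every series of valuation greater than $\beta_+$ is a formal linear combination of the $St^k$, so it lies in $V_p$.

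Where $A$ is regular, $V_p=\C[[v-p]]$. Therefore
\[
I=\{X\in\D_v:\ X\,\C[[v-p]]\subset V_p\ \text{ for all }p\}
\]
has the required properties, with $\phi$ vanishing to high order at the singular points of $A$.
\end{proof}

\subsection{Passage to the Fourier variable}

Put $y=\p+z$ in case (a) and $y=v$ in case (b). Then $[x,y]=1$ and $\D_x=\C(x)[y]$. We regard $y$ as $-d/dx$.

\begin{lem}\label{fourier}
The pair $(L,A)$ is conjugate to a pair $(\tilde L,\tilde A)$ in $\D_x$ with $\tilde A$ split and Fuchsian. More precisely:
\begin{enumerate}
\item[(a)] $\tilde A$ has order $b$, its leading coefficient $r$ is a polynomial of degree $a$, and every factor is similar to $y$;
\item[(b)] $\tilde A$ has order $N/2$, $r$ is a constant multiple of $x^a(x+1)^b$, and every factor is similar to some $y-\mu/(x-\epsilon)$ with $\mu\in\C$ and $\epsilon\in\{0,-1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
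\emph{Factors over $\C(v)$.} In case (a) the residues of the $j_n$ are integers, by Lemma \ref{parity}. So $A$ has $a$ factors similar to the operators $x-c_n$ and $b$ factors similar to $y$.

In case (b) we first show that $A$ is split in $\D_v$. An irreducible factor $R\in\D_v$ is split over $\C(z)$. So it annihilates a series $z^\mu\psi(z)$ with $\psi(0)=1$ and with rational logarithmic derivative. Being even, $R$ also annihilates $z^\mu\psi(-z)$. If $\psi$ were not even, then $R$, and hence $A$, would have two exponents differing by an odd integer. So $\psi$ is even and $R$ has order one.

The corresponding function $j$ is odd, so its polynomial part is $0$ or $-z$. Its poles are simple, and its residues away from $0$ are integers. Hence the factors of $A$ are similar to operators $x-\epsilon-\mu/v$, with $\epsilon=0$ for $a$ of them and $\epsilon=-1$ for $b$ of them.

\emph{Conjugation.} Since $\D_x$ is a principal ideal domain, Lemma \ref{ideal} gives $I\D_x=K\D_x$ for some $K\in\K$. Then $\tilde L=K^{-1}LK$ and $\tilde A=K^{-1}AK$ lie in $\D_x$. Conjugation preserves the leading terms of the expansions in both $\C(x)((v^{-1}))$ and $\C(v)((x^{-1}))$. The first expansion gives the stated order and the stated $r$.

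\emph{Factors over $\C(x)$.} The $W$-module $I/AI$ is finitely generated and torsion, so it has finite length. Its two localizations are $\D_v/A\D_v$ and $\D_x/\tilde A\D_x$. A simple $W$-module is either $W/(v-p)W$, or it is torsion-free over $\C[v]$ and determined by its localization to $\D_v$ \cite{Block}. So every composition factor of $I/AI$ has the form $W/RW$, where $R$ belongs to the following list:
\begin{align*}
\text{(a)}&\quad v-p,\quad x-c_n,\quad y;\\
\text{(b)}&\quad v-p,\quad x-\epsilon,\quad v(x-\epsilon)-\mu\ \ (\mu\notin\Z).
\end{align*}
Localization to $\D_x$ kills the middle type in each row. Hence $\tilde A$ is split, and each factor is either of the asserted kind or similar to some $v-p$.

A factor of the latter kind contributes $v-p$ to the leading coefficient of $\tilde A$ in $\C(v)((x^{-1}))$, and that coefficient is the product of the polynomial contributions of all factors. It equals the leading coefficient of $A$, which is $1$ in case (a) and $(2v)^{N/2}$ in case (b). So no such factor occurs in case (a). In case (b) only $p=0$ occurs, and this is the asserted kind with $\mu=0$. All factors are Fuchsian, and therefore so is $\tilde A$.
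\end{proof}

\subsection{Identification of the seeds}

Apply Proposition \ref{fuchs} to $(\tilde L,\tilde A)$. Write $h=h_0^\kappa$ with $\kappa\geq1$, where $h_0$ is not a proper power in $\C(x)$. Put $H=m\kappa F_0+\mathrm{const}$. Up to conjugation we then have
\begin{equation}\label{normal}
L=\frac{H}{m\kappa}+Q(B),\qquad A=B^m,\qquad B=h_0^\kappa P(H),\qquad [h_0,H]=h_0,
\end{equation}
with new polynomials $P$ and $Q$. The leading coefficient of $H$ is $f=h_0/h_0'$. It is a polynomial by Lemma \ref{times}. Also $r$ is a constant multiple of $h_0^{m\kappa}f^\nu$, where $\nu$ is the order of $\tilde A$. For each root $\lambda$ of $P$, the operator $H-\lambda$ is a factor of $B^m$. So it is similar to one of the factors in Lemma \ref{fourier}.

The poles of $h_0$ impose one more condition.

\begin{lem}\label{cover}
Let $x_0$ be a finite pole of $h_0$ of order $s$, and write $H(x-x_0)^k=\mu_k(x-x_0)^k+\cdots$. Then every residue class modulo $s\kappa$ contains an integer $k$ with $P(\mu_k)=0$.
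\end{lem}
\begin{proof}
By Lemma \ref{ideal}, the original operator satisfies $\phi A^i\phi\in W$ for all $i\ge0$. Clearing the denominators of the conjugating element, we find nonzero $X,Y\in W$ with $YB^{mi}X\in W$ for all $i\geq0$.

Let $W$ act on $\C((x-x_0))$. A nonzero element of $W$ changes valuations by a fixed amount, apart from finitely many exceptional valuations. So in any given class there is a valuation $\val X\psi$ with $\psi$ a power series. Suppose that $P(\mu_k)\ne0$ throughout that class. Then each application of $B$ lowers the valuation by exactly $s\kappa$. Hence $YB^{mi}X\psi$ has a pole for large $i$, which is impossible.
\end{proof}

\paragraph{Case (a).} Choose the constant in $H$ so that $P(0)=0$. Then $H$ is similar to $y$, and after conjugation by a function of $x$ we have $H=fy$. The operator $H-\lambda=f(y-\lambda h_0'/h_0)$ is similar to $y$ only if $h_0^\lambda$ is rational. So all roots of $P$ are integers. We may also translate $x$ while keeping $y$ fixed, since this is a trivial transformation.

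Suppose that $\deg f=1$. After a translation, $h_0$ is proportional to $x$ or to $1/x$. Since $\deg r=a>b=\nu$, we have $h_0\propto x$ and $H=xy$. This is the operator $H$ of family (II), and $E\propto h_0$.

Suppose that $d=\deg f\ge2$. From $h_0'/h_0=1/f$ we see that $h_0$ has $d$ distinct zeros and poles in total. Its value at infinity is finite and nonzero, and $h_0-h_0(\infty)$ vanishes there to order $d-1$.

At a pole of order $s$ we have $\mu_k=k/s$. Since the roots of $P$ are integers, Lemma \ref{cover} forces $s=1$. It also shows that these roots meet every class modulo $\kappa$.

Let $q$ be the number of poles, which is the degree of the map $h_0$. Then $d-1\le q$. As $h_0$ has a zero, we also have $d\ge q+1$. So $d=q+1$, and $h_0$ has a single zero, which we move to $x=0$. The function $1/h_0-1/h_0(\infty)$ has a pole of order $q$ at $0$ and a zero of order $q$ at infinity. Hence
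\[
h_0\propto\frac{x^q}{1+\gamma x^q},\qquad H=\frac1q\,x(1+\gamma x^q)\,y,\qquad \gamma\ne0 .
\]
This is the operator $H$ of family (IV), and $E=x^{q+1}y\propto h_0H$.

\paragraph{Case (b).} Lemma \ref{times} gives $f\propto x(x+1)$. Then $h_0^{m\kappa}\propto(x/(x+1))^{(a-b)/2}$. So we may take $h_0=x/(x+1)$, and $f=x(x+1)$. Some $H-\lambda$ is similar to $y-\mu/(x-\epsilon)$. After conjugation by a function of $x$ and a choice of the constant, we get
\[
H=vx(x+1)+\eta x .
\]
Since $x=z^{-1}\p$ and $vx=z\p/2$, this is the operator $H$ of family (III). Moreover
\[
E=vx^2+\eta x=h_0\,(H+\eta-1).
\]
The exponents of $H-\lambda$ are $-1-\lambda$ at $x=0$ and $\lambda+\eta-1$ at $x=-1$. If $P(\lambda)=0$, one of them is an integer, by Lemma \ref{fourier}. So the roots of $P$ lie in $\Z\cup(\Z-\eta)$. At the pole $x=-1$ we have $\mu_k=k+1-\eta$. By Lemma \ref{cover}, the roots meet every class modulo $\kappa$ in $\Z-\eta$.

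\paragraph{Reduction to a product of letters.} We have $Hh_0=h_0(H-1)$. So conjugating \eqref{normal} by $H-\lambda$ fixes $H$ and moves a root $\lambda$ of $P$ to $\lambda+\kappa$. Thus each root can be moved freely within its class modulo $\kappa$.

In family (II), $E^\kappa\propto h_0^\kappa$. In families (III) and (IV),
\[
E^\kappa\propto h_0^\kappa\prod_{i=0}^{\kappa-1}(H-\lambda_*-i),
\]
with $\lambda_*=1-\eta$ and $\lambda_*=0$ respectively. We have shown that in these two families $P$ has a root in each of the classes $\lambda_*+i$ modulo $\kappa$. So we can arrange that $B=E^\kappa P_1(H)$ with $P_1$ a polynomial. We can also arrange that the roots of $P_1$ lie in $\{0,\dots,\kappa-1\}$ or, in family (III), in this set and its translate by $-\eta$.

Finally, $HE^i=E^i(H-i)$. It follows that $B$ is a constant multiple of a product of letters in which $E$ occurs $\kappa$ times. So \eqref{normal} is a seed, and Theorem \ref{main} is proved.\hfill$\square$

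\section{Rational solutions for $M=2$ and for the higher flows}\label{s:special}

\subsection{Second-order chains}

\begin{cor}\label{two}
Every rational solution of \eqref{vs} is obtained, by B\"acklund transformations and a translation of $z$, from a solution
\begin{equation}\label{linear}
j_n=\epsilon_ncz+(-1)^n\frac\mu z,\qquad\epsilon_n=\pm1,
\end{equation}
where $\mu=0$ if $N$ is odd.
\end{cor}
\begin{proof}
Consider a seed with $L$ of order two. In family (I) we have $g\le2$. Trivial transformations turn this seed into one of family (II) or (III) with $Q=0$ and $A$ a power of $E$. In families (II) and (III), either $Q$ is constant, or $B$ has order at most two and the seed is of Bessel type. In family (IV) the top term of $H$ must cancel against $Q(B)$. Then $B=E=\p^q\cdot\p(\p+z)$, and $L$ is a multiple of $\p(\p+z)$ plus a constant. This is a seed of family (II).

So we may take $L=H/(m\kappa)$ in family (II) or (III). The factorizations of the letters displayed in subsection \ref{s:seeds} give a stable flag. Passing to the gauge in which $L$ has no first derivative adds $z/2$, respectively $(z+w)/2$, to every $j_n$. The result has the form \eqref{linear}. B\"acklund transformations preserve this gauge, and rescalings preserve the form \eqref{linear}.
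\end{proof}

For odd $N$ this recovers the completeness theorem of \cite{GGM} in terms of seeds. For even $N$, the solutions \eqref{linear} are the first-order polynomial seeds of \cite{AGLZ}, written in the variables $\bar j_n$ of that paper. So those seeds generate all rational solutions.

The conjecture in \cite{AGLZ} is worded in terms of shift operators. We have proved the form of it in which all B\"acklund transformations are allowed, including refactorizations at $\alpha_n=0$. We do not claim that shifts alone suffice.

\subsection{Higher flows}

In the gauge $\sum j_n=0$, formulas \eqref{T} and \eqref{F} give
\begin{equation}\label{flow}
L_n=\sum_{k\geq2} t_k\big(A_n^{k/N}\big)_++\frac zN\p+c_n,\qquad A_n=(\p-j_{n+1})\cdots(\p-j_{n+N}),
\end{equation}
with constants $c_n$. The self-similarity reduction of the $M$-th flow is the case in which only $t_M$ is nonzero, so that $g=\gcd(M,N)$.

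\begin{cor}
Fix $\lambda_1,\dots,\lambda_N$ and times with $t_2=0$. The chain \eqref{chain}, \eqref{flow} has a rational solution if and only if the multiset $\{\lambda_1,\dots,\lambda_N\}$ modulo $\Z$ is invariant under translation by $g/N$. The rational solution is then unique.
\end{cor}
\begin{proof}
B\"acklund transformations preserve the times and this multiset. For the Bessel seed with the given times, the eigenvalues of $L$ on $\ker E^{N/g}$ are
\[
\mathrm{const}+(\beta_i+kg)/N,\qquad 1\le i\le g,\quad 0\le k<N/g .
\]
So the condition is necessary by Theorem \ref{main}. Conversely, every invariant multiset arises from such a seed. Reflections and rotations then produce every ordering and every choice of representatives modulo $\Z$.

For uniqueness, note that $j_n=O(1/z)$ by Proposition \ref{growth}. The equation for the eigenvalue $\lambda_n$ reads
\[
zj_n/N=\lambda_n-c_n-R_n .
\]
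Here $R_n$ is a differential polynomial in the $j_i$, all of whose terms have weight at least two when $j_i^{(k)}$ is given weight $k+1$. The leading terms of \eqref{chain} at infinity give $c_{n-1}=c_n+1/N$. Together with $\sum j_n=0$, this determines the $c_n$. The displayed equation then determines the expansions of the $j_n$ at infinity recursively.
\end{proof}

\section{Summary and comments}

All rational solutions of periodic dressing chains with nonzero shift come from the seeds \eqref{seed}, whatever the order and the period. The proof of Lemma \ref{conj} also gives them in determinant form. Up to trivial transformations, the pair $(L,A)$ is obtained from a seed $(L_0,A_0)$ by conjugation with
\[
K=\frac{\operatorname{Wr}(\psi_1,\dots,\psi_k,\,\cdot\,)}{\operatorname{Wr}(\psi_1,\dots,\psi_k)},
\]
where the $\psi_i$ span a subspace of the kernel of a power of $A_0$ that is stable under $L_0$ and $A_0$.

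The second flow plays a special role. When $t_2=0$ only Bessel seeds occur, and they form a family with $g-1$ essential parameters. When $t_2\ne0$ the other three families can appear. Family (IV) needs a higher flow as well, so it is invisible both in \eqref{vs} and in the reduction of any single flow.

Our list of seeds is complete but redundant; for instance, the families overlap when $B$ is a power of $E$. Deciding when two seeds are equivalent, and counting the rational solutions at given parameters when $t_2\ne0$, are not addressed here.

\begin{thebibliography}{99}
\bibitem{VS} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. 27 (1993) 81--96.
\bibitem{Adler} V.E. Adler, Nonlinear chains and Painlev\'e equations, Physica D 73 (1994) 335--351.
\bibitem{NY} M. Noumi and Y. Yamada, Higher order Painlev\'e equations of type $A^{(1)}_l$, Funkcial. Ekvac. 41 (1998) 483--503.
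\bibitem{AAGZ} V.C.C. Alves, H. Aratyn, J.F. Gomes and A.H. Zimerman, Gauge symmetry origin of B\"acklund transformations for Painlev\'e equations, arXiv:2101.05859.
\bibitem{Tsuda} T. Tsuda, From KP/UC hierarchies to Painlev\'e equations, arXiv:1004.1347.
\bibitem{KLM} A.V. Kitaev, C.K. Law and J.B. McLeod, Rational solutions of the fifth Painlev\'e equation, Differential Integral Equations 7 (1994) 967--1000.
\bibitem{Mat} K. Matsuda, Rational solutions of the Noumi and Yamada system of type $A^{(1)}_5$, arXiv:0708.2960.
\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Complete classification of rational solutions of $A_{2n}$-Painlev\'e systems, arXiv:2010.00076.
\bibitem{Obl} A.A. Oblomkov, Monodromy-free Schr\"odinger operators with quadratically increasing potentials, Theor. Math. Phys. 121 (1999) 1574--1584.
\bibitem{GGLM} D. G\'omez-Ullate, Y. Grandati, S. Lombardo and R. Milson, Rational solutions of dressing chains and higher order Painlev\'e equations, arXiv:1811.10186.
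\bibitem{AGLZ} H. Aratyn, J.F. Gomes, G.V. Lobo and A.H. Zimerman, On rational solutions of dressing chains of even periodicity, arXiv:2206.06482.
\bibitem{Dix} J. Dixmier, Sur les alg\`ebres de Weyl, Bull. Soc. Math. France 96 (1968) 209--242.
\bibitem{Jos} A. Joseph, The Weyl algebra: semisimple and nilpotent elements, Amer. J. Math. 97 (1975) 597--615.
\bibitem{BHY} B. Bakalov, E. Horozov and M. Yakimov, Bispectral algebras of commuting ordinary differential operators, arXiv:q-alg/9602011.
\bibitem{HM} E. Horozov and T. Milanov, Fuchsian bispectral operators, arXiv:math/0102093.
\bibitem{CH} R.C. Cannings and M.P. Holland, Right ideals of rings of differential operators, J. Algebra 167 (1994) 116--141.
\bibitem{BW} Yu. Berest and G. Wilson, Automorphisms and ideals of the Weyl algebra, arXiv:math/0102190.
\bibitem{Schur} I. Schur, \"Uber vertauschbare lineare Differentialausdr\"ucke, Sitzungsber. Berliner Math. Ges. 4 (1905) 2--8.
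\bibitem{Block} R.E. Block, The irreducible representations of the Lie algebra $sl(2)$ and of the Weyl algebra, Adv. Math. 39 (1981) 69--110.
\end{thebibliography}
\end{document}
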